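\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate}
\usepackage[titletoc,title]{appendix}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\newtheorem{apptheorem}{Theorem}[section]
\newtheorem{applemma}[apptheorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\diff}{\,\mathrm d}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator*{\argmax}{argmax}

\title{Likelihood cross-validation without assumptions on the density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Density estimators are often tuned by maximizing a leave-one-out likelihood. The optimality of this rule has been established only under specific smoothness and tail conditions. We prove a finite-sample oracle inequality in Kullback--Leibler loss, with leading constant one, that holds for every density on any sample space. As a consequence, with a Student kernel on $\R^d$, classical likelihood cross-validation is strongly $L_1$-consistent for every density. Whenever the Kullback--Leibler loss is finite, it is also almost surely asymptotically as good as the best bandwidth. This is the likelihood counterpart of Stone's theorem on least-squares cross-validation, and it needs no boundedness assumption. We also show that the combination of a parametric and a kernel estimator weighted by the fitness coefficient of Mazo and Portier matches the best combination, up to a nearly parametric remainder, uniformly over densities with a bounded moment of any positive order.
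\end{abstract}

\section{Introduction}

A basic task in density estimation is to choose among competing estimators from the data alone. One of the oldest solutions leaves out each observation in turn and maximizes the likelihood of the omitted points. It was proposed for bandwidth selection in \cite{habbema,duin}. It is also used to stack density estimators \cite{smyth} and to weigh a parametric model against a kernel estimator \cite{mazo}.

The theory of this method has three gaps: (i) its consistency is known to fail for some ordinary distributions; (ii) its optimality has been proved only for special classes of densities; (iii) to our knowledge, no finite-sample result compares the combination it selects with the best one. In this paper we address all three by means of a single deviation inequality.

Let $X_1,X_2,\dots$ be independent with density $f_0$ on $\R^d$. Given a probability density $K$, put $K_h=h^{-d}K(\cdot/h)$ and
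\[
\hat f_h(y)=\frac1n\sum_{j=1}^nK_h(y-X_j),\qquad
\hat f_{h,i}=\frac1{n-1}\sum_{j\ne i}K_h(X_i-X_j).
\]
Likelihood cross-validation selects
\begin{equation}\label{eq:lcv}
\hat h\in\argmax_{h>0}\ \sum_{i=1}^n\log\hat f_{h,i}.
\end{equation}
Its aim is to minimize the Kullback--Leibler loss $\ell(\hat f_h)$, where $\ell(g)=\int f_0\log(f_0/g)$. We establish the following properties.

\paragraph{(i) With a Student kernel, the method is universally consistent.}
For short-tailed kernels, \eqref{eq:lcv} is consistent when $f_0$ is bounded and compactly supported \cite{chow}, but not when $f_0$ is a Laplace or Cauchy density \cite{schuster}. Its consistency is then governed by the sample extremes \cite{bdd}. This has motivated several modifications of the criterion \cite{marron,wu}. We show that if $K$ has polynomial tails, the unmodified rule satisfies $\|\hat f_{\hat h}-f_0\|_1\to0$ almost surely for every $f_0$.

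\paragraph{(ii) It is optimal whenever its loss is finite.}
For the same kernels, either $\ell(\hat f_h)=\infty$ for all samples and all $h$, or
\[
\ell(\hat f_{\hat h})\big/\inf_{h>0}\ell(\hat f_h)\to1\qquad\text{almost surely}.
\]
The closest earlier work is that of Hall \cite{hall}. He discovered that the tails of $K$ must be thick enough relative to those of $f_0$, and proved optimality for classes of smooth univariate densities with prescribed tail or endpoint behavior. The general theorem of van der Laan, Dudoit and Kele\c s \cite{vdl} excludes leave-one-out and requires estimators bounded away from zero and infinity. For least-squares cross-validation, Stone \cite{stone} proved $L_2$-optimality when $f_0$ and its marginals are bounded, but that method can be inconsistent for unbounded densities \cite{devroye89}. The universal selector of Devroye and Lugosi \cite{dl} rests on a different principle and is guaranteed to come within a factor $3$ of the best $L_1$ risk.

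\paragraph{(iii) The fitness coefficient finds the best semiparametric combination.}
Building on Olkin and Spiegelman \cite{os}, Mazo and Portier \cite{mazo} mix a parametric estimate $f_{\hat\theta}$ with a kernel estimate. Their weight, the \emph{fitness coefficient}, maximizes over $\alpha\in[0,1]$ the leave-and-repair likelihood
\begin{equation}\label{eq:fit}
\Lambda_n(\alpha,h)=\frac1n\sum_{i=1}^n\log\Big(\alpha f_{\hat\theta}(X_i)+(1-\alpha)\big\{\hat f_{h,i}+q(X_i)/n\big\}\Big).
\end{equation}
Here we take the repair function $q$ to be a density and use their default repair weight $1/n$. They prove, under smoothness and tail conditions, that the coefficient tends to one when the model holds and to zero otherwise. In their Section 4.2 they ask whether the combination can be uniformly best, and study the question by simulation. We prove that it is, up to a term of order $(\log^3n/n)^{1/2}$ in the square root of the loss. Aggregation methods with oracle inequalities, such as \cite{yang,rigollet}, assess the candidates on data not used to build them. No splitting of the sample is needed here.

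\paragraph{Main contributions.}
These results follow from a Bernstein inequality for differences of leave-one-out log-likelihoods. It involves neither the dimension nor any property of $f_0$. The existing tools do not give such a bound. The least-squares theory \cite{stone,celisse,arlot} uses the fact that the criterion is a $U$-statistic. Stability bounds \cite{be,av} require each observation to have a small influence, whereas deleting one point can change $\log\hat f_h$ near it by a quantity of order $\log n$. We show instead that the leave-one-out criterion is \emph{exactly} an average of bounded hold-out criteria.

\paragraph{Outline.}
Section~\ref{sec:loo} introduces the general framework and this representation. Section~\ref{sec:main} states the main results and gives examples. The proofs are in the Appendix.

\section{The leave-one-out likelihood as a hold-out average}\label{sec:loo}

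Let $(\mathcal X,\mu)$ be a $\sigma$-finite measure space and let $X_1,\dots,X_n$, $n\ge2$, be independent with law $P=f_0\cdot\mu$. Write $P\varphi=\int\varphi f_0\diff\mu$. For a density $g$, let
\[
\ell(g)=P\log(f_0/g)\in[0,\infty],\qquad H(g)=\|\sqrt{f_0}-\sqrt g\|_2 .
\]
Recall that $H(g)^2\le\ell(g)$ and $\|g-f_0\|_1^2\le2\ell(g)$ (Pinsker's inequality).

A \emph{kernel} is a measurable function $k:\mathcal X^2\to(0,\infty)$ such that $k(x,\cdot)$ is a probability density for every $x$. Its estimator and its leave-one-out log-likelihood are
\[
\hat f_k(y)=\frac1n\sum_{j=1}^nk(X_j,y),\qquad
L_n(k)=\frac1n\sum_{i=1}^n\log\Big(\frac1{n-1}\sum_{j\neq i}k(X_j,X_i)\Big).
\]
A fixed positive density is a kernel that ignores $x$, so semiparametric combinations are included. We compare kernels through
\[
\rho(k,k')=\sup_{x,y}\big|\log k(x,y)-\log k'(x,y)\big| .
\]

The terms of $L_n(k)$ are dependent, because each observation serves both for fitting and for validation. To separate the two roles, draw a subset $J$ of $\{1,\dots,n\}$ by keeping each index independently with probability $2/3$. Denote by $\E_J$ and $\var_J$ the mean and variance over this draw, the data being fixed. Put $\gamma(c)=\frac32e^{-c}-\frac12$ and, for two kernels $k,k'$,
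\[
Z_J(y)=\int_0^\infty\Big\{\prod_{j\in J}\gamma\big(sk'(X_j,y)\big)-\prod_{j\in J}\gamma\big(sk(X_j,y)\big)\Big\}\frac{\mathrm ds}s .
\]
The term in braces is $O(s)$ at zero and decays exponentially at infinity, so the integral converges absolutely. The function $Z_J$ depends only on $(X_j)_{j\in J}$. The choice of $\gamma$ undoes the thinning on average, an idea that goes back to the extrapolation formula of Good and Toulmin \cite{good}.

\begin{proposition}\label{prop:rep}
Suppose that $\rho(k,k')\le B$, and put $\chi_k(y)=\sum_jk(X_j,y)^2/\{\sum_jk(X_j,y)\}^2$. Then, for every sample,
\begin{enumerate}[(a)]
\item $L_n(k)-L_n(k')=\dfrac3n\,\E_J\sum_{i\notin J}Z_J(X_i)$ and $\E_JZ_J=\log(\hat f_k/\hat f_{k'})$;
\item $|Z_J|\le6B$ for every $J$;
\item $\var_JZ_J\le4224\,B^2(\chi_k+\chi_{k'})$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:rep}. Given $J$ and $(X_j)_{j\in J}$, the sum in (a) has independent terms. Exponential bounds therefore pass to its average by Jensen's inequality, as in Hoeffding's treatment of $U$-statistics \cite{hoeffding}.

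\section{Optimality of likelihood cross-validation}\label{sec:main}

\subsection{Assumptions and main results}

The first theorem holds in the framework of Section~\ref{sec:loo}. Its hypotheses concern only the candidates.

\begin{theorem}\label{th:oracle}
Let $\mathcal K$ be a family of kernels of $\rho$-diameter at most $B$, with $B\ge1$, that is covered by $N$ balls of radius $1/n$ centered in $\mathcal K$. Let $t\ge1$ and $\varepsilon=B\sqrt{(t+\log N)/n}$. For every density $f_0$, with probability at least $1-e^{-t}$, all $k,k'\in\mathcal K$ satisfy
\begin{gather}
\big|L_n(k)-L_n(k')-P\log(\hat f_k/\hat f_{k'})\big|\le C\varepsilon\,\big\{H(\hat f_k)+H(\hat f_{k'})+\varepsilon\big\},\label{eq:dev}\\
\sqrt{\ell(\hat f_k)}\le\sqrt{\ell(\hat f_{k'})}+C\varepsilon+\sqrt{\{L_n(k')-L_n(k)\}_+}\,,\label{eq:oracle}
\end{gather}
where $C$ is a universal constant. In particular, on this event any maximizer $\hat k$ of $L_n$ over $\mathcal K$ satisfies
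\[
\sqrt{\ell(\hat f_{\hat k})}\le\inf_{k\in\mathcal K}\sqrt{\ell(\hat f_k)}+C\varepsilon .
\]
\end{theorem}

The benchmark is the smallest loss attained on the observed sample by estimators that use all $n$ observations.

We now return to $\R^d$. Fix $\nu>0$ and $M\ge1$, and let $w(u)=(1+|u|)^{-d-\nu}$. None of the following assumptions involves $f_0$.

\begin{enumerate}[(H1)]
\item $K$ is a probability density, $K\le Mw$, and $|K(\lambda u)-K(u)|\le M(\lambda-1)w(u)$ for all $u\in\R^d$ and $\lambda\in[1,2]$.
\item $K\ge w/M$.
\item The density $q$ satisfies $w/M\le q\le Mw$. The densities $f_\theta$, $\theta\in\Theta\subset[-M,M]^p$, satisfy $f_\theta\le Mw$ and $|f_\theta-f_{\theta'}|\le M|\theta-\theta'|\,w$.
\end{enumerate}

Under (H1) and (H2), the function $\log(\hat f_h/K)$ is bounded for each sample and each $h$. Hence the losses $\ell(\hat f_h)$ are all finite if $\ell(K)<\infty$, and all infinite otherwise. The first case occurs, for instance, when $P\log_+f_0<\infty$ and $\E\log_+|X_1|<\infty$.

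\begin{theorem}\label{th:universal}
Suppose that (H1) and (H2) hold and let $f_0$ be any density on $\R^d$. Almost surely, the maximum in \eqref{eq:lcv} is attained for all large $n$, and every choice of maximizers has the following properties.
\begin{enumerate}[(i)]
\item $\|\hat f_{\hat h}-f_0\|_1\to0$.
\item If $\ell(K)<\infty$, then $\ell(\hat f_{\hat h})\to0$ and
\[
\frac{\ell(\hat f_{\hat h})}{\inf_{h>0}\ell(\hat f_h)}=1+O\big(n^{-d/(2d+8)}\log^{3/2}n\big).
\]
\end{enumerate}
\end{theorem}

The counterexamples of \cite{schuster} show that (H2) cannot simply be dropped. The repair term in \eqref{eq:fit} can take its place, at the price of a weak tail condition. Let $\hat f_h^{\,\rm R}=(n\hat f_h+q)/(n+1)$ be the repaired kernel estimator.

\begin{theorem}\label{th:fitness}
Suppose that (H1) and (H3) hold, and let $R\ge n\ge2$ and $t\ge1$. Let $\hat\theta$ be any estimator with values in $\Theta$ and $\mathcal H$ any nonempty compact subset of $[1/R,R]$, possibly depending on the data. Let $(\hat\alpha,\hat h)$ maximize $\Lambda_n$ over $[0,1]\times\mathcal H$, and put
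\[
\tilde\alpha=\min(\hat\alpha,1-1/n),\qquad\tilde f=\tilde\alpha f_{\hat\theta}+(1-\tilde\alpha)\hat f^{\,\rm R}_{\hat h}.
\]
For every density $f_0$, with probability at least $1-e^{-t}-n\,\mathbb P(|X_1|>R)$,
\begin{equation}\label{eq:best}
\sqrt{\ell(\tilde f)}\le\inf_{\alpha\in[0,1],\,h\in\mathcal H}\sqrt{\ell\big(\alpha f_{\hat\theta}+(1-\alpha)\hat f_h^{\,\rm R}\big)}+r,
\qquad r=C\log R\,\sqrt{\frac{t+\log R}n},
\end{equation}
where $C$ depends only on $d,p,\nu,M$. The same holds if $\alpha$ is fixed at $0$ in both the maximization and the infimum.
\end{theorem}

When $\mathcal H$ is a single bandwidth, for example a rule of thumb, $\hat\alpha$ is the fitness coefficient. Suppose that $\E|X_1|^\eta\le M'$ for some $\eta>0$, and take $t=2\log n$ and $R=n^A$ with $A\ge\max(1,3/\eta)$. Then \eqref{eq:best} holds with $r^2=O(\log^3n/n)$ and with probability at least $1-(1+M')n^{-2}$, uniformly over all such densities. The model may be true, false, or at a distance from $f_0$ that varies with $n$. We do not claim that the power of the logarithm is optimal.

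Inequality \eqref{eq:best} also shows what the coefficient measures at a given sample size. With $\delta=\|f_{\hat\theta}-\hat f^{\,\rm R}_{\hat h}\|_1$, the triangle and Pinsker inequalities give
\[
(1-\tilde\alpha)\,\delta\le\sqrt{8\ell(f_{\hat\theta})}+\sqrt2\,r,\qquad
\tilde\alpha\,\delta\le\sqrt{8\ell(\hat f^{\,\rm R}_{\hat h})}+\sqrt2\,r .
\]
Thus, when $r$ is small compared with $\delta$, an estimator whose loss is small compared with $\delta^2$ receives nearly all the weight.

Theorems~\ref{th:oracle}, \ref{th:universal} and \ref{th:fitness} are proved in Appendices~\ref{app:oracle}, \ref{app:universal} and \ref{app:fitness}.

\subsection{Kernels and models satisfying the assumptions}

By integration along rays, a Lipschitz density satisfies (H1) if $K(u)+|u||\nabla K(u)|\le Mw(u)$ almost everywhere. Assumption (H3) holds for a Student density $q$ and for Gaussian, Gumbel or exponential models with compact parameter sets.

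\begin{example}[Polynomial tails]
The Student kernel $K(u)\propto(1+|u|^2)^{-(d+\nu)/2}$ satisfies (H1) and (H2) for any $\nu>0$. So does a Gaussian or Epanechnikov kernel mixed with any fixed positive proportion of a Student kernel.
\end{example}

\begin{example}[Light tails]
The Gaussian and Epanechnikov kernels satisfy (H1). Suppose that $\E|X_1|^\eta<\infty$ and $\ell(q)<\infty$. Let $\hat h$ maximize $\Lambda_n(0,\cdot)$ over $\mathcal H=[n^{-A},n^A]$, with $A\ge\max(1,3/\eta)$. Theorem~\ref{th:fitness}, the Borel--Cantelli lemma and the lower bound of Lemma~\ref{lem:L1} give $\ell(\hat f^{\,\rm R}_{\hat h})/\inf_{h\in\mathcal H}\ell(\hat f^{\,\rm R}_h)\to1$ almost surely.
\end{example}

\begin{example}[Bandwidth matrices]
Let $K$ be the Student kernel and $k_G(x,y)=K(G^{-1}(y-x))/\det G$, where $G$ is symmetric with eigenvalues in $[n^{-A},n^A]$. Then
\[
\rho(k_G,k_{G'})\le(2d+\nu)\log\max\big(\|G^{-1}G'\|,\|G'^{-1}G\|\big).
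\]
Hence Theorem~\ref{th:oracle} applies to every $f_0$, with $B$ and $\log N$ of order $\log n$.
\end{example}

\begin{example}[Stacking]
Let $k_1,\dots,k_m$, $m\ge2$, be kernels on any space. They may have zeros, as histograms do, provided that their sum is positive. Maximize $L_n$ over their convex combinations with weights at least $1/(nm)$. A grid on the logarithms of the weights gives $B=\log(nm)$ and $N\le(1+nB)^m$. Every convex combination is at most $n/(n-1)$ times one of these. So, for every $f_0$ and with probability at least $1-e^{-t}$, the square root of the selected loss exceeds that of the best convex combination by at most $C\log(nm)\sqrt{(t+m\log(nm))/n}$.
\end{example}

\begin{appendices}

\section{Proof of Proposition~\ref{prop:rep}}\label{app:rep}

Fix $y$ and write $v_j=k(X_j,y)$ and $v'_j=k'(X_j,y)$.

\paragraph{Proof of (a).}
Since $\frac13+\frac23\gamma(c)=e^{-c}$, we have $\E_J\prod_{j\in J}\gamma(sv_j)=\exp(-s\sum_jv_j)$. Frullani's formula $\int_0^\infty(e^{-sa'}-e^{-sa})\,\mathrm ds/s=\log(a/a')$ then gives the second identity. Conditionally on $i\notin J$, the same computation applies with the index $i$ removed, so
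\[
\E_J\big[1_{\{i\notin J\}}Z_J(y)\big]=\frac13\log\frac{\sum_{j\ne i}v_j}{\sum_{j\ne i}v'_j}.
\]
Taking $y=X_i$ and summing over $i$ gives the first identity.

\paragraph{Proof of (b).}
For $\tau\in[0,1]$ let $z_j=\tau v_j+(1-\tau)v'_j$ and $\beta_j=(v_j-v'_j)/z_j$. With $b=e^B-1$,
\[
|\beta_j|\le\beta:=\frac b{1+\tau b}+\frac b{1+(1-\tau)b},\qquad\int_0^1\beta\diff\tau=2B .
\]
Differentiating $\prod_{j\in J}\gamma(sz_j)$ in $\tau$ gives $Z_J(y)=\int_0^1F_\tau(J)\diff\tau$, where
\[
F_\tau(J)=\frac32\sum_{j\in J}\beta_j\int_0^\infty z_je^{-sz_j}\prod_{l\in J\setminus\{j\}}\gamma(sz_l)\diff s .
\]
The function $W_J(s)=\prod_{l\in J}(1+e^{-sz_l})/2$ is positive and nonincreasing, with $W_J(0)=1$. Because $|\gamma(c)|\le(1+e^{-c})/2$ for $c\ge0$,
\begin{equation}\label{eq:W}
\frac32\sum_{j\in J}|\beta_j|z_je^{-sz_j}\prod_{l\in J\setminus\{j\}}|\gamma(sz_l)|\le-3\beta W_J'(s).
\end{equation}
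Hence $|F_\tau(J)|\le3\beta$ and $|Z_J(y)|\le6B$.

\paragraph{Proof of (c).}
Let $m\notin J$. Adding $m$ to $J$ creates one new term in $F_\tau$ and multiplies the integrands of the others by $\gamma(sz_m)=1-\frac32(1-e^{-sz_m})$. By \eqref{eq:W} and an integration by parts,
\begin{align*}
|F_\tau(J\cup\{m\})-F_\tau(J)|
&\le\frac32\beta\int_0^\infty z_me^{-sz_m}W_J\diff s+\frac92\beta\int_0^\infty(1-e^{-sz_m})(-W'_J)\diff s\\
&\le6\beta\int_0^\infty z_me^{-sz_m}W_J\diff s
=6\beta\,\E\Big[\frac{z_m}{z(J'\cup\{m\})}\Bigm|J\Big].
\end{align*}
Here $z(I)=\sum_{l\in I}z_l$ and $J'$ keeps each element of $J$ independently with probability $1/2$, so that $W_J(s)=\E[e^{-sz(J')}\mid J]$. For random $J$, the set $J'$ contains each index independently with probability $1/3$. The Efron--Stein and Jensen inequalities give
\[
\var_JF_\tau(J)\le\frac29\cdot36\beta^2\sum_m\E\frac{z_m^2}{z(J'\cup\{m\})^2}
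=24\beta^2\,\E\sum_{m\in J'}\frac{z_m^2}{z(J')^2}.
\]
Let $\chi=\|z\|_2^2/\|z\|_1^2$. The last sum is at most $1$, and it is at most $36\chi$ when $z(J')\ge\|z\|_1/6$. By Chebyshev's inequality, the opposite event has probability at most $8\chi$. Thus $\var_JF_\tau(J)\le24\cdot44\,\beta^2\chi$. Since $\|z\|_2$ is convex in $\tau$ and $\|z\|_1$ is affine, $\chi\le\max(\chi_k(y),\chi_{k'}(y))$. Minkowski's integral inequality now yields (c).\qed

\section{Proof of Theorem~\ref{th:oracle}}\label{app:oracle}

In this appendix, $C$ denotes universal constants. Theorem~\ref{th:oracle} follows from a result on two kernels.

\begin{apptheorem}\label{th:pair}
Let $\rho(k,k')\le B$, $B\ge1$ and $t\ge1$, and put $\Gamma=L_n(k)-L_n(k')-P\log(\hat f_k/\hat f_{k'})$. With probability at least $1-8e^{-t}$,
\[
|\Gamma|\le CB\Big[\big\{H(\hat f_k)+H(\hat f_{k'})\big\}\sqrt{t/n}+t/n\Big].
\]
\end{apptheorem}

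\subsection{From two kernels to a family}

Apply Theorem~\ref{th:pair} to all pairs of centers, with $t+\log(8N^2)$ in place of $t$. Moving $k$ by at most $1/n$ in the distance $\rho$ changes each of $L_n(k)$, $\log\hat f_k(y)$ and $H(\hat f_k)$ by at most $1/n$. As $1/n\le\min(\varepsilon,\varepsilon^2)$, this proves \eqref{eq:dev}.

Let $x^2=\ell(\hat f_k)$ and $x'^2=\ell(\hat f_{k'})$, with $x,x'\ge0$. These losses are both finite or both infinite, and \eqref{eq:oracle} is trivial in the second case. In the first, $x^2-x'^2=-P\log(\hat f_k/\hat f_{k'})$, so \eqref{eq:dev} and $H^2\le\ell$ give
\[
(x-x'-C\varepsilon)(x+x')\le C\varepsilon^2+\{L_n(k')-L_n(k)\}_+ .
\]
If $x-x'-C\varepsilon$ is positive, its square is at most the left-hand side. This proves \eqref{eq:oracle}.\qed

\subsection{Proof of Theorem~\ref{th:pair}}

Write $f=f_0$, $\kappa_j=k(X_j,\cdot)/n$, $g=\hat f_k=\sum_j\kappa_j$, $\Sigma=\sum_j\kappa_j^2$ and $D=f+g$. Define
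\begin{equation}\label{eq:TS}
T=n\int\frac{(f-g)^2}D\diff\mu,\qquad S=n\int\frac\Sigma D\diff\mu ,
\end{equation}
and define $g',T',S'$ in the same way from $k'$. Note that $T\le2nH(g)^2$.

\paragraph{Exponential bound.}
By Proposition~\ref{prop:rep}(a), $n\Gamma/3=U+U'$, where
\[
U=\E_J\sum_{i\notin J}\{Z_J(X_i)-PZ_J\},\qquad U'=\E_J\big[(|J^c|-n/3)PZ_J\big].
\]
Let $V=n\,\E_JPZ_J^2$. The Cauchy--Schwarz inequality gives $|U'|\le\sqrt V$.

Let $|\lambda|\le1/(6B)$. By Proposition~\ref{prop:rep}(b) and the inequality $e^x\le1+x+x^2$ on $[-1,1]$, we have $Pe^{\lambda Z_J}\le\exp(\lambda PZ_J+\lambda^2PZ_J^2)$. For fixed $J$, conditioning on $(X_j)_{j\in J}$ therefore gives
\[
\E\exp\Big(\lambda\sum_{i\notin J}\{Z_J(X_i)-PZ_J\}-\lambda^2nPZ_J^2\Big)\le1 .
\]
Averaging over $J$ and using Jensen's inequality, we get $\E\exp(\lambda U-\lambda^2V)\le1$. Hence, for any fixed $\lambda\in(0,1/(6B)]$, with probability at least $1-2e^{-t}$,
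\begin{equation}\label{eq:U}
n|\Gamma|/3\le\lambda V+t/\lambda+\sqrt V .
\end{equation}

\paragraph{Bound on $V$.}
By Proposition~\ref{prop:rep}(a) and (c),
\[
V\le nP\log^2(g/g')+CB^2nP(\chi_k+\chi_{k'}).
\]
Put $a=\min(1,|\log(g/f)|)$ and define $a'$ likewise. Since $|\log(g/g')|\le B$ and $B\ge1$, we have $|\log(g/g')|\le B(a+a')$. Since $|f-g|/D=\tanh(|\log(g/f)|/2)\ge a\tanh(1/2)$, we have $fa^2\le5(f-g)^2/D$.

Next, $\chi_k=\Sigma/g^2\le1$. If $g\ge f/2$ then $f\chi_k\le6\Sigma/D$, and otherwise $f\chi_k\le f\le6(f-g)^2/D$. Altogether,
\[
V\le CB^2(T+S+T'+S').
\]

\paragraph{Conclusion.}
Let $v=\E T+\E T'$. By Lemma~\ref{lem:TS} below, with probability at least $1-6e^{-t}$ we have both $V\le CB^2(v+t)$ and $v\le C(T+T'+t)$. Take $\lambda=(6B)^{-1}\sqrt{t/(v+t)}$ in \eqref{eq:U}. With probability at least $1-8e^{-t}$,
\[
n|\Gamma|\le CB\sqrt{t(v+t)}\le CB\big\{\sqrt{t(T+T')}+t\big\}.
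\]
The bounds $T\le2nH(g)^2$ and $T'\le2nH(g')^2$ complete the proof.\qed

\subsection{Auxiliary results}

The first lemma is a variant of the standard inequalities for self-bounding functions \cite[Chapter 6]{blm}, with no sign condition on the increments.

\begin{applemma}\label{lem:sb}
Let $Y\ge0$ be a bounded function of $X_1,\dots,X_n$, and let $Y_j$ be functions of the sample that do not depend on $X_j$. Suppose that $|Y-Y_j|\le A$ and $\sum_j(Y-Y_j)^2\le AY$. Then each of the inequalities $Y\le2\E Y+2At$ and $\E Y\le2Y+2At$ holds with probability at least $1-e^{-t}$.
\end{applemma}

\begin{proof}
By scaling, take $A=1$. Let $\Psi(\lambda)=\log\E e^{\lambda Y}$ and $\phi(x)=e^x-1-x$. The modified logarithmic Sobolev inequality \cite[Theorem 6.6]{blm} states that, for every real $\lambda$,
\[
\{\lambda\Psi'(\lambda)-\Psi(\lambda)\}\,\E e^{\lambda Y}\le\sum_j\E\big[e^{\lambda Y}\phi(-\lambda(Y-Y_j))\big].
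\]
For $|\lambda|\le1$ the right-hand side is at most $\lambda^2\E[Ye^{\lambda Y}]$. Thus $(\Psi(\lambda)/\lambda)'\le\Psi'(\lambda)$. Integrating between $0$ and $\lambda$ gives $\Psi(\lambda)\le\lambda\E Y/(1-\lambda)$ for $-1\le\lambda<1$. Apply Markov's inequality with $\lambda=1/2$ and with $\lambda=-1$.
\end{proof}

\begin{applemma}\label{lem:TS}
Let $T,S$ be given by \eqref{eq:TS} and let $t\ge1$. With probability at least $1-3e^{-t}$, we have $T+S\le C(\E T+t)$ and $\E T\le C(T+t)$.
\end{applemma}

\begin{proof}
\emph{Comparison of the means.} We first show that
\begin{equation}\label{eq:means}
\E S\le64\,\E T+4 .
\end{equation}
Fix a point $y$ at which $m=\E\kappa_1(y)$ is finite, and drop $y$ from the notation. Let $\psi(x)=x^2/(2f+|x|)$, with $\psi(0)=0$. This function is even and convex, and $\psi(cx)\le c^2\psi(x)$ for $c\ge1$. Hence $\psi(x+x')\le2\psi(x)+2\psi(x')$. Put $\zeta=\E\psi(g-f)$. Since $D\le2f+|g-f|$, we have $\zeta\le\E[(f-g)^2/D]$.

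Let $\kappa^*$ be an independent copy of the vector $\kappa=(\kappa_j)$. Inserting independent random signs $\epsilon_j$ does not change the law of $\sum_j(\kappa_j-\kappa_j^*)$. By Khintchine's inequality $\E|\sum_j\epsilon_jx_j|\ge\|x\|_2/\sqrt3$ and two applications of Jensen's inequality,
\[
4\zeta\ge\E\psi\Big(\sum_j(\kappa_j-\kappa^*_j)\Big)\ge\tfrac13\E\psi(\|\kappa-\kappa^*\|_2)\ge\tfrac13\E\psi(\|\kappa-\E\kappa\|_2).
\]
Now $\|\E\kappa\|_2=\sqrt n\,m$. If $nm\le2f$, then $\psi(\sqrt n\,m)\le m$. Otherwise $\psi(\sqrt n\,m)\le\psi(nm)\le4\psi(nm-f)\le4\zeta$. Therefore $\E\psi(\|\kappa\|_2)\le32\zeta+2m$. Finally, $\Sigma/D\le\|\kappa\|_2^2/(f+\|\kappa\|_2)\le2\psi(\|\kappa\|_2)$. Integrating in $y$ and using $\int m\diff\mu=1/n$ gives \eqref{eq:means}.

\emph{Increments of $T$.} Define $T_j$ and $S_j$ by replacing $\kappa_j$ with $0$ in \eqref{eq:TS}. From $(f-g)^2/D=g-3f+4f^2/D$ we get
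\[
T-T_j=\int n\kappa_j\,b_j\diff\mu,\qquad
b_j=1-\frac{4f^2}{D(D-\kappa_j)}=\frac{(g-f)(g+3f)}{D^2}-\frac{4f^2}{D(D-\kappa_j)}\,\frac{\kappa_j}D .
\]
Thus $|b_j|\le3$ and $|b_j|\le(3|f-g|+4\kappa_j)/D$. Since $n\kappa_j$ is a probability density, $|T-T_j|\le3$ and
\[
\sum_j(T-T_j)^2\le25\sum_j\int n\kappa_j\frac{(f-g)^2+\kappa_j^2}{D^2}\diff\mu\le25(T+S).
\]

\emph{Increments of $S$.} We have
\[
S-S_j=n\int\Big(\frac{\kappa_j^2}D-r_j\Big)\diff\mu,\qquad
r_j=\frac{\kappa_j(\Sigma-\kappa_j^2)}{D(D-\kappa_j)}\le\frac{\kappa_j(D-\kappa_j)}D .
\]
Both $\kappa_j^2/D$ and $r_j$ lie in $[0,\kappa_j]$, so $|S-S_j|\le1$. If $\kappa_j>D/2$ then $r_j\le\kappa_j^2/D$, and otherwise $r_j\le2\kappa_j\Sigma/D^2$. Hence $\sum_j|\kappa_j^2/D-r_j|\le3\Sigma/D$, and $\sum_j(S-S_j)^2\le3S$.

\emph{Concentration.} By these bounds, Lemma~\ref{lem:sb} applies to $S$ with $A=3$, and to $Y=T+S/512$ with $A=56\cdot512$. With probability at least $1-3e^{-t}$,
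\[
S\le2\E S+6t,\qquad Y\le2\E Y+Ct,\qquad\E Y\le2Y+Ct .
\]
The second inequality and \eqref{eq:means} give $T+S\le512\,Y\le C(\E T+t)$. The other two and \eqref{eq:means} give
\[
\E T\le2T+S/256+Ct\le2T+\tfrac12\E T+Ct,
\]
so that $\E T\le C(T+t)$.
\end{proof}

\section{Proof of Theorem~\ref{th:universal}}\label{app:universal}

From now on, $C$ depends only on the constants in the assumptions. We identify $K_h$ with the kernel $K_h(y-x)$, and write $L_n(h)=L_n(K_h)$, $f_h=K_h\star f_0$ and $w_h(u)=h^{-d}w(u/h)=h^\nu(h+|u|)^{-d-\nu}$. By (H1),
\begin{equation}\label{eq:lip}
|K_h-K_{h'}|\le C\log(h'/h)\,w_{h'},\qquad h\le h'\le2h .
\end{equation}
With (H2), this gives $\rho(K_h,K_{h'})\le C|\log(h'/h)|$ for all $h,h'$. The bounds $w/M\le K\le Mw$ also give, for $h\le h'$,
\begin{equation}\label{eq:ratios}
\frac{K_h}{K_{h'}}\le C\Big(\frac{h'}h\Big)^d,\qquad
\frac{K_{h'}}{K_h}\le C\Big(\frac{h'}h\Big)^\nu,\qquad
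\frac{K_h(u)}{K_{h'}(u)}\le C\Big(\frac h{h'}\Big)^\nu\ \text{ if }|u|\ge h'.
\end{equation}
They further show that $K_h(\cdot-x)$ varies by at most a factor $C$ on any cube of side at most $h$.

\subsection{Auxiliary results}

\begin{applemma}\label{lem:loc}
Under (H1) and (H2), there is $c=c(f_0,K)\in(0,1)$ with the following property. Almost surely, for all large $n$ and every $h\notin I_n=[cn^{-1/d},1/c]$, some $h'\in I_n$ satisfies both $L_n(h)<L_n(h')$ and $P\log(\hat f_h/\hat f_{h'})<0$.
\end{applemma}

\begin{proof}
Let $\pi=\min(d,\nu)/(2d+2\nu)\le1/4$. Choose $\eta>0$ such that sets of Lebesgue measure at most $(2\eta)^d$ have $P$-measure at most $\pi/4$, and let $h_0=\eta n^{-1/d}$. Any union of $n$ balls of radius $h_0$ has $P$-measure at most $\pi/4$. So the number of observations within $h_0$ of an earlier one is stochastically dominated by a binomial variable with parameters $n$ and $\pi/4$. The same holds with ``later'' in place of ``earlier''. By Hoeffding's inequality and the Borel--Cantelli lemma, eventually at most $\pi n$ observations have a neighbor within $h_0$.

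Let $h\le h_0$. Use the first bound of \eqref{eq:ratios} at the points that have a neighbor in the sample within $h_0$, and the third bound elsewhere. Both $L_n(h)-L_n(h_0)$ and $P\log(\hat f_h/\hat f_{h_0})$ are then at most
\[
C+\{d\pi-\nu(1-\pi)\}\log(h_0/h)\le C-(\nu/2)\log(h_0/h).
\]

Next choose $h_1>0$ with $\mathbb P(|X_1|>h_1)\le\pi/2$. Eventually at most $\pi n$ observations lie outside the ball $\{|x|\le h_1\}$. On this ball, $\hat f_{h_1}$ and its leave-one-out versions are then at least $h_1^{-d}/C$, while $K_h\le Mh^{-d}$. Let $h\ge h_1$ and use the second bound of \eqref{eq:ratios} outside the ball. Both $L_n(h)-L_n(h_1)$ and $P\log(\hat f_h/\hat f_{h_1})$ are at most
\[
C+\{\nu\pi-d(1-\pi)\}\log(h/h_1)\le C-(d/2)\log(h/h_1).
\]
Any small enough $c$ therefore works.
\end{proof}

\begin{applemma}\label{lem:L1}
Assume (H1), let $A>0$ and put $e_n(h)=\E\|\hat f_h-f_0\|_1$. Then
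\begin{enumerate}[(a)]
\item almost surely, $\sup_{n^{-A}\le h\le n^A}\big|\|\hat f_h-f_0\|_1-e_n(h)\big|=O(\sqrt{\log n/n})$;
\item $e_n(h_n)\to0$ whenever $h_n\to0$ and $nh_n^d\to\infty$;
\item $\liminf_nn^{2/(d+4)}\inf_{h>0}e_n(h)>0$.
\end{enumerate}
\end{applemma}

\begin{proof}
Changing one observation changes $\|\hat f_h-f_0\|_1$ by at most $2/n$. By \eqref{eq:lip}, this norm is $C$-Lipschitz in $\log h$. The bounded differences inequality on a grid of mesh $1/n$ in $\log h$ and the Borel--Cantelli lemma give (a). Statement (b) is Devroye's theorem \cite{devroye83}, which holds for all densities $f_0$ and $K$.

Bounds of type (c) go back to \cite{dp}; we give a proof for our kernels. Suppose that $e_n(h)=o(n^{-2/(d+4)})$ along a subsequence, with $h=h_n$. Fix $\xi\ne0$ at which the characteristic function of $f_0$ has modulus $a>0$. Then
\[
e_n(h)\ge\|f_h-f_0\|_1\ge a\int\{1-\cos(h\,\xi\cdot u)\}K(u)\diff u\ge a'\min(h^2,1)
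\]
for some $a'>0$. Indeed, the integral is positive and continuous in $h$, tends to $1$ at infinity, and is at least of order $h^2$ at zero by Fatou's lemma. Hence $h\to0$ and $m:=nh^d=o(n^{4/(d+4)})$.

The variable $G=\hat f_h(y)-f_h(y)$ is a sum of independent centered terms bounded by $M/m$. Its variance is $v_h(y)/m$, where $v_h=(K^2)_h\star f_0-h^df_h^2$. Thus $\E G^4\le3(\E G^2)^2+(M/m)^2\E G^2$. By H\"older's inequality,
\[
2\E|\hat f_h(y)-f_0(y)|\ge\E|G|\ge\frac{(\E G^2)^{3/2}}{(\E G^4)^{1/2}}\ge\frac1{\sqrt{1+m}}\,\frac{v_h(y)}{\sqrt{3v_h(y)+M^2}} .
\]
Along a further subsequence, $v_h\to f_0\int K^2$ almost everywhere. Fatou's lemma gives $\liminf\sqrt{1+m}\,e_n(h)>0$, a contradiction.
\end{proof}

\begin{applemma}\label{lem:cubes}
Assume (H1) and (H2), and let $h\le h'$. Let $\bar f_{h'}$ be the average of $f_0$ over the cubes of the regular grid of side $h'$. Then, for every sample,
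\[
P(K_{h'}/f_h)\le C,\qquad P(f_{h'}/f_h)\le C,\qquad
P(\hat f_h/\hat f_{h'})\le C+C(h'/h)^d\|f_0-\bar f_{h'}\|_1 .
\]
\end{applemma}

\begin{proof}
On a cube $Q$ of side $h$ we have $f_h\ge P(Q)/(Ch^d)$. For $\varphi=K_{h'}$ or $\varphi=f_{h'}$, it follows that $\int_Qf_0\varphi/f_h\le Ch^d\sup_Q\varphi\le C\int_Q\varphi$. Summing over a grid gives the first two bounds.

For a cube $Q$ of side $h'$ and any $x$,
\[
h'^{-d}\int_QK_h(y-x)\diff y\le C\inf_{y\in Q}K_{h'}(y-x).
\]
If $x$ is within $h'$ of $Q$, this holds because the integral is at most $1$. Otherwise it follows from the third bound of \eqref{eq:ratios}. Averaging over $x=X_1,\dots,X_n$ gives $\int_Q\hat f_h/\hat f_{h'}\le Ch'^d$, and hence $\int\bar f_{h'}\hat f_h/\hat f_{h'}\le C$. The first bound of \eqref{eq:ratios} controls the error made in replacing $\bar f_{h'}$ by $f_0$.
\end{proof}

\subsection{Case (i): consistency}

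By Lemma~\ref{lem:loc} and the continuity of $L_n$, almost surely $\hat h$ exists and lies in $I_n$ for all large $n$. Apply Theorem~\ref{th:oracle} to $\{K_h:h\in I_n\}$ with $t=2\log n$. Here $B=O(\log n)$ and $N=O(n\log n)$. By the Borel--Cantelli lemma, almost surely \eqref{eq:dev} and \eqref{eq:oracle} hold for all large $n$, with $\varepsilon=\varepsilon_n=O(n^{-1/2}\log^{3/2}n)$.

By the strong law and Fubini's theorem, almost surely $\hat f_h\to f_h$ almost everywhere for all rational $h>0$. The bound on $\rho(K_h,K_{h'})$ extends this to $\hat f_{h_n}\to f_h$ whenever $h_n\to h>0$. Fix a sample path on which all these statements hold, together with Lemma~\ref{lem:L1}(a) for $A=2$.

Let $g=\hat f_{\hat h}$ and $g'=\hat f_h$, with $h\in I_n$. The inequality $\log x\ge2-2x^{-1/2}$ gives
\[
H(g)^2=2-2\int\sqrt{f_0g}\le P\log(g'/g)+2\int\sqrt{f_0g/g'}\,\big(\sqrt{f_0}-\sqrt{g'}\big).
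\]
Since $L_n(h)\le L_n(\hat h)$ and $H\le\sqrt2$, \eqref{eq:dev} bounds the first term on the right by $C\varepsilon_n$ for large $n$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:hell}
H(\hat f_{\hat h})^2\le C\varepsilon_n+2H(\hat f_h)\sqrt{P(\hat f_{\hat h}/\hat f_h)},\qquad h\in I_n .
\end{equation}
Hellinger and $L_1$ convergence are equivalent. It therefore suffices to show that $H(\hat f_{\hat h})\to0$ along subsequences of the following three types.

\emph{First type: $\hat h\to0$ and $n\hat h^d\to\infty$.} This follows from Lemma~\ref{lem:L1}(a) and (b).

\emph{Second type: $\hat h\to h_*>0$.} Fix $h\le h_*$. The ratio $\hat f_{\hat h}/\hat f_h$ is uniformly bounded and tends to $f_{h_*}/f_h$ almost everywhere. By Scheff\'e's lemma, $H(\hat f_h)\to H(f_h)$. So \eqref{eq:hell} and Lemma~\ref{lem:cubes} give $\limsup H(\hat f_{\hat h})^2\le CH(f_h)$. The right-hand side tends to $0$ with $h$.

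\emph{Third type: $n\hat h^d$ is bounded.} Then $\hat h\to0$. Recall that $\|f_0-\bar f_h\|_1\to0$ as $h\to0$. We can therefore take $h=a_n\hat h$ with $a_n\to\infty$ so slowly that $h\to0$ and $a_n^d\|f_0-\bar f_h\|_1$ stays bounded. By Lemma~\ref{lem:cubes}, $P(\hat f_{\hat h}/\hat f_h)$ stays bounded. Since $nh^d\ge(ca_n)^d\to\infty$, Lemma~\ref{lem:L1} gives $H(\hat f_h)\to0$. The claim follows from \eqref{eq:hell}.\qed

\subsection{Case (ii): optimality}

Let $\ell_n^*=\inf_{h>0}\ell(\hat f_h)$. By Lemma~\ref{lem:loc}, the infimum can be restricted to $I_n$ for large $n$. Hence \eqref{eq:oracle} gives
\[
\sqrt{\ell(\hat f_{\hat h})}\le\sqrt{\ell_n^*}+C\varepsilon_n .
\]
By Pinsker's inequality and Lemma~\ref{lem:L1}(a) and (c), $\liminf n^{2/(d+4)}\sqrt{\ell_n^*}>0$. Since $2/(d+4)-1/2=-d/(2d+8)$, this proves the statement on the ratio.

It remains to show that $\ell_n^*\to0$. Fix $h\le1$. Almost surely, for large $n$, half of the observations lie in a fixed ball, so $\hat f_h/K$ is bounded below by a positive constant that does not depend on $n$. As $\ell(K)<\infty$, the function $\log_+(f_0/K)$ is $P$-integrable. Dominated convergence gives
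\[
\limsup_n\ell_n^*\le\lim_nP\log_+(f_0/\hat f_h)=P\log_+(f_0/f_h).
\]
Now let $h\to0$. Since $f_h\to f_0$ in $L_1$, the last integrand tends to $0$ in $P$-probability. It is at most $\log_+(f_0/K)+\log_+(K/f_h)$, and this family is uniformly integrable because $P(K/f_h)\le C$ by Lemma~\ref{lem:cubes}. Hence $P\log_+(f_0/f_h)\to0$.\qed

\section{Proof of Theorem~\ref{th:fitness}}\label{app:fitness}

Let $\bar x=x1_{\{|x|\le R\}}$ and
\[
k_{\alpha,\theta,h}(x,y)=\alpha f_\theta(y)+(1-\alpha)\,\frac{nK_h(y-\bar x)+q(y)}{n+1}.
\]
Let $\mathcal K$ be the family of these kernels with $\alpha\in[0,1-1/n]$, $\theta\in\Theta$ and $h\in[1/R,R]$. For such $h$ we have $1+|y|\le2R^2(h+|y-\bar x|)$, so $w_h(y-\bar x)\le R^Cw(y)$. By (H1), (H3), \eqref{eq:lip} and $R\ge n\ge2$, it follows that
\[
R^{-C}\le k_{\alpha,\theta,h}(x,y)/w(y)\le R^C ,
\]
and that this ratio is $R^C$-Lipschitz in $(\alpha,\theta,\log h)$, uniformly in $x$ and $y$. Thus Theorem~\ref{th:oracle} applies to $\mathcal K$ with $B\le C\log R$ and $\log N\le C\log R$.

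Work on the event where its conclusions hold and $\max_i|X_i|\le R$. This event has the required probability. On it, the estimator associated with $k_{\alpha,\hat\theta,h}$ is $\alpha f_{\hat\theta}+(1-\alpha)\hat f_h^{\,\rm R}$, and
\[
L_n(k_{\alpha,\hat\theta,h})\le\Lambda_n(\alpha,h)\le L_n(k_{\alpha,\hat\theta,h})+1/n .
\]
Replacing $\alpha\in[0,1]$ by $\min(\alpha,1-1/n)$ multiplies any of these mixtures by a factor at least $1-1/n$. It therefore lowers $\Lambda_n$ by at most $2/n$ and raises the loss by at most $2/n$. Consequently, for all $\alpha\le1-1/n$ and $h\in\mathcal H$,
\[
L_n(k_{\tilde\alpha,\hat\theta,\hat h})\ge\Lambda_n(\hat\alpha,\hat h)-3/n\ge L_n(k_{\alpha,\hat\theta,h})-3/n .
\]
Inequality \eqref{eq:oracle} holds simultaneously over $\mathcal K$, so it applies to these data-dependent kernels. It gives \eqref{eq:best} with the infimum restricted to $\alpha\le1-1/n$. Extending the infimum to $[0,1]$ costs at most $\sqrt{2/n}$, which is absorbed in $r$. The proof with $\alpha$ fixed at $0$ is identical.\qed

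\end{appendices}

\end{document}
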